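# The Chen–Ngô conjecture: a complete classification by group and dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Liu proved that every $\mathrm{GL}_2$ spectral datum on a smooth complex projective variety comes from a Higgs bundle, as conjectured by Chen and Ngô. We determine all pairs $(G,n)$, with $G$ connected reductive, for which this holds on every smooth projective $n$-fold. For $\mathrm{GL}_r$ it holds exactly when $n\le 2$ or $r\le 2$. In particular it fails in rank three on a threefold; the known $\mathrm{GL}_r$ counterexamples had dimension at least nine. On surfaces it holds exactly when $G$ is of type A and its centre has an odd number of components. The same groups are exactly those for which the conjecture holds in all dimensions after a birational modification.

## 1. Introduction

We work over $\mathbb C$. Let $G$ be a connected reductive group with centre $Z(G)$, maximal torus $T$, Borel subgroup $B\supset T$, roots $\Phi$ and Weyl group $W$. Let $\Lambda$ and $\Lambda^\vee$ be the character and cocharacter lattices of $T$.

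A *$G$-Higgs bundle* on a smooth variety $X$ is a principal $G$-bundle $P$ with a section $\theta$ of $\operatorname{ad}P\otimes\Omega_X$ such that $\theta\wedge\theta=0$. A *spectral datum* is a section $s$ of
$$(\mathfrak t\otimes T^*X)/W\longrightarrow X .$$
It is *generically regular* if its value at a general point is represented by some $\lambda$ with $\alpha(\lambda)\ne0$ for all $\alpha\in\Phi$. For $\mathrm{GL}_r$, a spectral datum assigns an unordered $r$-tuple of covectors to each point.

Each tangent vector $v$ gives a point $s(v)\in\mathfrak t/W=\mathfrak g/\!/G$. We say that $(P,\theta)$ *realizes* $s$ if $\theta(v)$ maps to $s(v)$ for every $v$. This can be checked on a dense open set, and it is preserved by pullback along morphisms of smooth varieties.

Spectral data are the points of the spectral base of Chen and Ngô [CN]. (One may replace $\mathfrak t^n/W$ by its image under Weyl's polarization map. That map is finite and injective, so the sections over a smooth variety are the same.) Realizing $s$ means lying in the Hitchin fibre over $s$. Thus [CN, Conjecture 5.2] predicts the following for all $G$ and $n$.

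> **CN$(G,n)$.** Every spectral datum for $G$ on every smooth projective variety of dimension $n$ is realized by a $G$-Higgs bundle.

### Previous results

- CN$(G,1)$ holds, by the Hitchin–Kostant section [Hi, Ng].
- CN$(\mathrm{GL}_r,2)$ holds, by Chen–Ngô [CN] and Song–Sun [SS].
- CN$(\mathrm{GL}_2,n)$ holds for all $n$, by He–Liu [HL].
- CN$(\mathrm{SL}_r,2)$ holds for odd $r$, by Sheshmani–Wang–Xia [SWX].
- He–Liu–Zhang [HLZ] proved that CN$(\mathrm{SL}_2,n)$ fails for $n\ge2$. They also proved that for each $n\ge9$ there is some $r$ with $3\le r\le44$ for which CN$(\mathrm{GL}_r,n)$ fails. They leave open whether the conjecture holds in low rank or low dimension.

There are also positive results for special varieties and special spectral data [Hu, PW, Su, SWX].

### Results

Call $G$ *admissible* if every simple factor of $\mathfrak g$ is of type A and $\pi_0Z(G)$ has odd order.

**Theorem A.** *CN$(G,n)$ holds if and only if one of the following conditions holds:*

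1. *$n=1$;*
2. *$n=2$ and $G$ is admissible;*
3. *$n\ge3$, every simple factor of $\mathfrak g$ is $\mathfrak{sl}_2$, and $Z(G)$ is connected.*

*In every other case it fails for a generically regular spectral datum.*

For example:

| $G$ | CN$(G,n)$ holds exactly when |
|---|---|
| $\mathrm{GL}_r$, $\mathrm{PGL}_r$ | $n\le2$ or $r\le2$ |
| $\mathrm{SL}_r$, $r\ge2$ | $n=1$, or $n=2$ and $r$ is odd |
| $\mathrm{Sp}_{2r}$, $\mathrm{SO}_m$ with $m\ge4$, $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ | $n=1$ |

Theorem A rests on two more precise statements.

**Theorem B.** *Suppose that $\mathfrak g$ has a simple factor $\mathfrak{sl}_r$ with $r\ge3$. Then there are a smooth projective threefold $X$, a point $x\in X$, and a generically regular spectral datum on $X$ that is not realized even over $\widehat{\mathcal O}_{X,x}$.*

**Theorem C.**

*(a) Let $G$ be admissible and let $s$ be a spectral datum on a smooth projective variety $X$. Then $f^*s$ is realized for some birational morphism $f:X'\to X$ with $X'$ smooth and projective. If $\dim X=2$, one can take $X'=X$.*

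*(b) If $G$ is not admissible, then for each $n\ge2$ some smooth projective $n$-fold carries a generically regular spectral datum that is not realized on the complement of any closed subset of codimension at least two. In particular, it is not realized after any birational modification.*

The main new results are Theorems B and C(b). The positive statements extend the arguments of [SS, SWX] and the theorem of [HL] to all the remaining groups for which they are true.

**Sources of the ideas.** He–Liu–Zhang introduced the strategy of globalizing a local ring without rank one maximal Cohen–Macaulay modules, starting from Ma's examples [Ma]. They too multiply a function by the branch equation and use an elliptic curve and a Kawamata cover. For Theorem B we construct such a ring of dimension three and degree three, and we globalize it without increasing either number. Restriction to the exceptional divisor, used in §4, also appears in recent work on the small Cohen–Macaulay conjecture; see [Sur].

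For Theorem C(b) we use the twisted equivariance of cameral line bundles, as in Donagi–Gaitsgory [DG], together with a Noether–Lefschetz argument. An equivariant Noether–Lefschetz theorem is also used for $\mathrm{SL}_2$ in [HLZ].

## 2. Removing poles by a covering

We need Kawamata's covering construction [Ka] with control of the degree and the branch locus.

**Lemma 2.1.** *Let $X_1$ be smooth and projective of dimension $n$, let $\Delta=\sum\Delta_j$ be a simple normal crossing divisor, and let $e_j\ge1$ be integers. Choose divisors $L_j$ with $e_jL_j-\Delta_j$ very ample, and general members $H_{j1},\dots,H_{jn}$ of $|e_jL_j-\Delta_j|$. There is a finite abelian Galois cover $\tau:X\to X_1$, with $X$ smooth and irreducible, such that:*

- *$\deg\tau$ divides $\prod e_j^n$;*
- *the ramification index over $\Delta_j$ is $e_j$;*
- *$\tau$ is étale outside $\Delta\cup\bigcup H_{ji}$.*

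*Proof.* Choose rational functions $f_{ji}$ with divisors $\Delta_j+H_{ji}-e_jL_j$. Let $X$ be the normalization of $X_1$ in the field generated by the $f_{ji}^{1/e_j}$.

The divisor $\Delta+\sum H_{ji}$ has simple normal crossings, so each point of $\Delta_j$ misses some $H_{ji}$. Analytically near any point, each branch of the cover is therefore obtained by taking $e_j$-th roots of the local equations of those $\Delta_j$ and $H_{ji}$ that pass through the point. These equations are part of a coordinate system. ∎

Let $K/\mathbb C(X_1)$ be a finite extension. A differential $\omega\in\Omega_{K/\mathbb C}$ is *of the first kind* if it is regular on a smooth projective model of $K$. It is then regular at the codimension one points of every normal model. Let $\pi:Y\to X$ be the normalization of $X$ in a compositum of $K$ and $\mathbb C(X)$. We regard $\omega$ as a rational section of $\pi^*\Omega_X$.

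**Lemma 2.2.** *Suppose that $\omega$ is of the first kind and that every ramification index of $K$ over $\Delta_j$ is at most $e_j$. Then this section has no pole along the divisors over $\Delta_j$.*

*Proof.* Take analytic coordinates $(t,v_2,\dots,v_n)$ at a general point of $\Delta_j=\{t=0\}$. A branch of the normalization of $X_1$ in $K$ is given by $t=z^k$ with $k\le e_j$. On it $\omega=a\,dz+\sum b_i\,dv_i$ with holomorphic coefficients. A branch of $X$ is given by $t=u^{e_j}$. The coefficient in
$$dz=(e_j/k)\,u^{e_j/k-1}\,du$$
is bounded. ∎

## 3. Existence of Higgs bundles

In this section $\mathfrak g=\mathfrak z\oplus\bigoplus_i\mathfrak{sl}_{r_i}$, where $\mathfrak z$ is the centre, and $m=|\pi_0Z(G)|$. A spectral datum $s$ consists of a form $s_0\in H^0(X,\mathfrak z\otimes\Omega_X)$ and traceless $\mathrm{GL}_{r_i}$ spectral data $s_i$.

**Lemma 3.1.** *Suppose that each $s_i$ is realized by a Higgs vector bundle $(E_i,\theta_i)$ such that $\det E_i$ is an $m$-th power in $\operatorname{Pic}X$. Then $s$ is realized.*

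*Proof.* Put $G_i=\{(g,t)\in \mathrm{GL}_{r_i}\times\mathbb G_m:\det g=t^m\}$. By hypothesis $E_i$ comes from a $G_i$-bundle. We have $G_i=\mathrm{SL}_{r_i}\rtimes\mathbb G_m$, where $t$ acts by conjugation by $\operatorname{diag}(t^m,1,\dots,1)$.

The cocharacter lattice of the adjoint torus is $\operatorname{Hom}(\mathbb Z\Phi,\mathbb Z)$. The cokernel of the map from $\Lambda^\vee$ to it is $\operatorname{Ext}^1(\Lambda/\mathbb Z\Phi,\mathbb Z)$, which has order $m$. So the cocharacter $\operatorname{diag}(t^m,1,\dots,1)$ of the $i$-th factor of $G_{\rm ad}=\prod\mathrm{PGL}_{r_i}$ lifts to $T$.

These lifts and the map $\prod\mathrm{SL}_{r_i}\to G$ define a homomorphism $\prod G_i\to G$ compatible with the maps to $G_{\rm ad}$. The induced $G$-bundle $P$ has
$$\operatorname{ad}P=(\mathfrak z\otimes\mathcal O_X)\oplus\bigoplus_i\mathcal End_0(E_i).$$
Take $\theta=s_0+\sum\theta_i$. ∎

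**Proof of Theorem C(a).** Here $m$ is odd. Fix $i$. At the generic point of $X$, the datum $s_i$ is a zero-cycle $\sum_a p_a$ of degree $r_i$ in the cotangent space, where repetitions are allowed. Let $\pi:Y\to X$ be the disjoint union of the normalizations of $X$ in the residue fields of the $p_a$.

The points $p_a$ define a rational section $\omega$ of $\pi^*\Omega_X$. Its local coefficients satisfy monic equations over $\mathcal O_X$, so it is regular. For any Weil divisor $D$ on $Y$, multiplication by $\omega$ makes $\pi_*\mathcal O_Y(D)$ a reflexive Higgs sheaf. It realizes $s_i$ wherever it is locally free.

We adjust the determinant as in [SWX]. Put $\delta=\det\pi_*\mathcal O_Y$, and let $R_\pi$ be the ramification divisor. We have the standard formulas
$$\det\pi_*\mathcal O_Y(D)=\delta\otimes\mathcal O_X(\pi_*D),\qquad \pi_*\mathcal O_Y(R_\pi)=(\pi_*\mathcal O_Y)^\vee .$$
They give $\mathcal O_X(\pi_*R_\pi)=\delta^{-2}$. Hence
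$$E_i=\pi_*\mathcal O_Y\!\left(\tfrac{1-m}{2}R_\pi\right)$$
has determinant $\delta^m$. On a smooth surface reflexive sheaves are locally free, so Lemma 3.1 applies.

In general, first modify $X$ birationally so that all the covers $Y\to X$ are étale outside a simple normal crossing divisor. By Abhyankar's lemma, $Y$ is then analytically locally a finite quotient of a polydisc. Thus $\mathcal O_Y(D)$ is locally a direct summand of the direct image of a line bundle on the polydisc, and it is maximal Cohen–Macaulay. Its direct image on the smooth variety $X$ is locally free, and Lemma 3.1 applies again. ∎

## 4. A triple cover with no rank one Cohen–Macaulay module

Define a rank two bundle $\mathcal Q$ on $\mathbb P^2$ by
$$0\to\mathcal O(-1)^2\to\mathcal O^4\to\mathcal Q\to0,$$
where the first map has columns $(x_0,x_1,x_2,0)$ and $(0,x_0,x_1,x_2)$. This sequence gives $\det\mathcal Q=\mathcal O(2)$ and
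$$
\begin{gathered}
H^0(\mathcal Q(j))=0\quad(j<0),\qquad h^1(\mathcal Q(-2))=2,\\
H^1(\mathcal Q(j))=H^2(\mathcal Q(j))=0\quad(j\ge-1).
\end{gathered}\tag{4.1}
$$

The bundle $\mathbb P(\mathcal Q)\subset\mathbb P^2\times\mathbb P^3$ of rank one quotients is a complete intersection of two divisors of type $(1,1)$. Let $H$ and $\eta$ be the hyperplane classes of $\mathbb P^2$ and $\mathbb P^3$. The canonical class of $\mathbb P(\mathcal Q)$ is $-H-2\eta$.

Let $\Sigma\in|3\eta+H|$ be a very general surface in $\mathbb P(\mathcal Q)$. It is smooth and $K_\Sigma=\eta$. It is defined by a general section of the globally generated rank four bundle $(\operatorname{Sym}^3\mathcal Q)(1)$, and such a section vanishes nowhere on $\mathbb P^2$. So the projection $\phi:\Sigma\to\mathbb P^2$ is finite and flat of degree three.

We use the following case of the Noether–Lefschetz theorem of Ravindra–Srinivas [RS]. If $L$ is very ample on a smooth projective threefold and $K\otimes L$ is globally generated, then restriction to a very general member of $|L|$ is an isomorphism on Picard groups. It gives
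$$\operatorname{Pic}\Sigma=\mathbb Z\eta\oplus\mathbb ZH .$$
The class of $\Sigma$ in $\mathbb P^2\times\mathbb P^3$ is $(\eta+H)^2(3\eta+H)=3\eta^3+7\eta^2H+5\eta H^2$. Hence, on $\Sigma$,
$$H^2=3,\qquad H\eta=7,\qquad\eta^2=5.\tag{4.2}$$

Pushing forward $0\to\mathcal O(-2\eta-H)\to\mathcal O(\eta)\to\mathcal O_\Sigma(\eta)\to0$ gives
$$0\to\mathcal Q\to\phi_*\mathcal O_\Sigma(\eta)\to\mathcal O(-3)\to0 .$$
This splits by (4.1). Therefore
$$\phi_*\mathcal O_\Sigma(\eta+3H)=\mathcal O\oplus\mathcal Q(3),\qquad \chi(\mathcal O_\Sigma)=\chi(K_\Sigma)=5.\tag{4.3}$$

Put
$$R_0=\mathbb C[x_0,x_1,x_2],\qquad R=\mathbb C[[x_0,x_1,x_2]],\qquad A=\bigoplus_{j\ge0}H^0(\Sigma,jH).$$
The ring $A$ is a normal domain, finite of degree three over $R_0$. Its completion $\widehat A=A\otimes_{R_0}R=\prod_jA_j$ is a local domain.

**Theorem 4.1.** *No $\widehat A$-module is free of rank three over $R$. Equivalently, $\widehat A$ has no maximal Cohen–Macaulay module of rank one.*

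Let $\mathfrak m$ be the maximal ideal of $R$. Let $\mathcal X$ be the blow-up of $\operatorname{Spec}R$ at $\mathfrak m$, with exceptional divisor $E=\mathbb P^2$, and put $U=\mathcal X\setminus E$. Recall that $H^1(U,\mathcal O)=0$ and that $H^2(U,\mathcal O)=H^3_{\mathfrak m}(R)$ has one-dimensional socle.

**Lemma 4.2.** *Let $\mathcal F$ be a vector bundle on $\mathcal X$, and put $F=\mathcal F|_E$.*

*(a) If $i>0$ and $H^i(F(j))=0$ for all $j\ge1$, then $H^i(\mathcal X,\mathcal F(-E))=0$.*

*(b) If $H^0(F(j))=0$ for all $j<0$, then $H^1(\mathcal X,\mathcal F)\to H^1(U,\mathcal F)$ is injective.*

*Proof.* Put $\mathcal F_j=\mathcal F(-jE)$, so that $\mathcal F_j/\mathcal F_{j+1}=F(j)$. In (a), the maps $H^i(\mathcal F_{j+1})\to H^i(\mathcal F_j)$ are surjective for $j\ge1$, and these groups vanish for $j\gg0$ by Serre vanishing. In (b), the maps $H^1(\mathcal F_{j+1})\to H^1(\mathcal F_j)$ are injective for $j<0$, and the direct limit as $j\to-\infty$ is $H^1(U,\mathcal F)$. ∎

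**Proof of Theorem 4.1.** Let $\psi:\mathcal Y=\mathcal X\times_{\mathbb P^2}\Sigma\to\mathcal X$. This map is finite and flat of degree three. All closed points of $\mathcal Y$ lie on the smooth connected Cartier divisor $\psi^{-1}E=\Sigma$, so $\mathcal Y$ is regular and integral. The open set $\psi^{-1}U$ is the punctured spectrum of $\widehat A$.

Suppose that a module as in the statement exists. On the regular scheme $\psi^{-1}U$ it is maximal Cohen–Macaulay of rank one, hence invertible. Extend it to a line bundle $\mathcal N$ on $\mathcal Y$. Then $\mathcal F=\psi_*\mathcal N$ is a vector bundle with
$$\mathcal F|_U\cong\mathcal O_U^3 .\tag{4.4}$$

Write $\mathcal N|_\Sigma=k\eta+lH$. Twisting by multiples of $\psi^*E$ preserves (4.4) and changes $l$ arbitrarily. Replacing $\mathcal N$ by $\mathcal N^{-1}\otimes\omega_\psi$ replaces $\mathcal F$ by its dual, so it also preserves (4.4). Since $\omega_\psi|_\Sigma=\eta+3H$, it changes $k$ to $1-k$. We may therefore assume $k\ge1$.

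*Case $k\ge2$.* Arrange that $\mathcal N|_\Sigma=D:=k(\eta-H)$, so that $F=\phi_*\mathcal O_\Sigma(D)$. By (4.2),
$$(D+jH)\eta=-2k+7j<0\quad(j<0),$$
$$(K_\Sigma-D-jH)H=7-4k-3j<0\quad(j\ge1).$$
Both $\eta$ and $H$ are nef. So $H^0(F(j))=0$ for $j<0$, and by Serre duality $H^2(F(j))=0$ for $j\ge1$.

By Lemma 4.2, $H^1(\mathcal X,\mathcal F)$ injects into $H^1(U,\mathcal F)=0$ and surjects onto $H^1(F)$. Thus $H^1(F)=0$. But Riemann–Roch gives
$$\chi(F)=5+\tfrac12D(D-\eta)=5+k-3k^2<0,$$
a contradiction.

*Case $k=1$.* Arrange that $\mathcal N|_\Sigma=\eta+3H$, so that $F=\mathcal O\oplus\mathcal Q(3)$ by (4.3). By (4.1) and Lemma 4.2(a), the section $(1,0)$ of $F$ lifts to $\mathcal F$. The lift vanishes nowhere, because all closed points of $\mathcal X$ lie on $E$. So $\mathcal G=(\mathcal F/\mathcal O)(5E)$ is a vector bundle with $\mathcal G|_E=\mathcal Q(-2)$.

By (4.1) and Lemma 4.2(a), $H^1(\mathcal G(-E))=H^2(\mathcal G(-E))=0$. Hence, as $R$-modules,
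$$H^1(\mathcal X,\mathcal G)\cong H^1(\mathcal Q(-2))\cong(R/\mathfrak m)^2 .$$
By Lemma 4.2(b), this module embeds in $H^1(U,\mathcal G)$. The sequence $0\to\mathcal O_U\to\mathcal O_U^3\to\mathcal G|_U\to0$ embeds $H^1(U,\mathcal G)$ in $H^2(U,\mathcal O)$. The latter has one-dimensional socle, a contradiction. ∎

## 5. Proof of Theorem B

### 5.1. Generating the cover by one differential

Let $h\in R_0$ be a reduced equation of the branch curve of $\phi$. Extend the derivations $\partial_i=\partial/\partial x_i$ to the fraction field of $A$.

**Lemma 5.1.** *Let $k\gg0$, let $u\in A_k$ be general, and put $f=hu$. Then the $\partial_if$ lie in $A$. The graded subalgebra $A'=R_0[\partial_0f,\partial_1f,\partial_2f]$ satisfies $\dim_{R_0}(A/A')\le1$, where $\dim$ denotes the dimension of the support.*

*Proof.* The map $\operatorname{Spec}A\to\mathbb A^3$ is étale where $h\ne0$. At a general point of a component of $\{h=0\}$, take analytic coordinates $(t,v_1,v_2)$ with $t=h$. There the cover is a disjoint union of branches $t=z^e$. On each branch,
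$$\partial_tf=u+\tfrac1e z\,\partial_zu,\qquad\partial_{v_i}f=t\,\partial_{v_i}u.\tag{5.1}$$
These functions are holomorphic, so $\partial_if\in A$ by normality.

Fix one such point on each component of $\{h=0\}$. The fibre algebra there is a product of algebras $\mathbb C[z]/(z^e)$. An element generates it exactly when its constant terms are distinct and its coefficient of $z$ is nonzero in every factor with $e>1$. For $k\gg0$ the space $A_k$ surjects onto the fibre algebra, so a general $u$ generates it. By (5.1), so does $\partial_tf$. By Nakayama's lemma, the support of $A/A'$ contains no component of $\{h=0\}$.

It remains to show that, where $h\neq0$, the differential $df$ separates the three points of each fibre. Let $y\ne y'$ lie in one such fibre. Consider the linear map
$$A_k\to\mathbb C^3,\qquad u\mapsto d(hu)(y)-d(hu)(y').\tag{5.2}$$
For $k\gg0$, the sections of $kH$ have independent 1-jets at every pair of distinct points of $\Sigma$. Multiplication by $h$ is bijective on 1-jets where $h\ne0$. By Euler's identity, the 1-jet on $\Sigma$ of a homogeneous function of positive degree is equivalent to its differential on the cone. So (5.2) is surjective.

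Up to scaling, the pairs $(y,y')$ form a two-dimensional family, and each pair excludes a subspace of $A_k$ of codimension three. A general $u$ lies in none of these subspaces. ∎

Fix such an $f$. Let $v\in\widehat A$ be the square root of $1+f^3$ with constant term $1$, and put
$$\omega_i=\partial_if/v,\qquad A''=R[\omega_0,\omega_1,\omega_2]\subset\widehat A .$$

**Lemma 5.2.** *We have $A''_{\mathfrak p}=\widehat A_{\mathfrak p}$ for every prime $\mathfrak p\subset R$ of height at most one.*

*Proof.* Filter $\widehat A$ by $\widehat A_{\ge j}=\prod_{i\ge j}A_i$. The initial term of $\omega_i$ is $\partial_if$, so $\operatorname{gr}A''\supset A'$. Thus the associated graded module of $M=\widehat A/A''$ is a quotient of $A/A'$, and its Hilbert function is bounded.

Since $A$ is finite over $R_0$, there is a $j_0$ with $\widehat A_{\ge j+j_0}\subset\mathfrak m^j\widehat A$ for all $j$. So the length of $M/\mathfrak m^jM$ grows at most linearly in $j$. Hence $\dim M\le1$. ∎

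### 5.2. Globalization

After base change to the henselization of $\mathbb A^3$ at $0$, the ring $A$ becomes a henselian local ring. So there is an irreducible affine étale neighbourhood $(X_0,o)\to(\mathbb A^3,0)$ with the following two properties:

- $v$ is a unit on $Y_0=X_0\times_{\mathbb A^3}\operatorname{Spec}A$;
- there is a unit $v'$ on $X_0$ with $v'^2=1+x_0^3$ and $v'(o)=1$.

The scheme $Y_0$ is normal, each of its components surjects onto $X_0$, and it has one point over $o$. So it is irreducible.

Put $\omega=df/v$ and $\varepsilon=dx_0/v'$. Both are pullbacks of the regular differential $da/b$ on the elliptic curve $b^2=1+a^3$, so both are of the first kind. By Lemma 5.1, $\omega$ is a regular section of the pullback of $\Omega_{X_0}$ to $Y_0$.

Choose a smooth projective compactification $X_1$ of $X_0$ with simple normal crossing boundary. Apply Lemma 2.1 to the boundary, with all $e_j=3$ and with auxiliary divisors missing $o$. We obtain $\tau:X\to X_1$, étale over $o$. Choose $x\in\tau^{-1}(o)$, so that $\widehat{\mathcal O}_{X,x}=R$.

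The algebra $A\otimes_{R_0}\mathbb C(X)$ is a cubic field extension of $\mathbb C(X)$, since it embeds in the fraction field of $\widehat A$. Let $\pi:Y\to X$ be the normalization in this field. The section $\omega$ of $\pi^*\Omega_X$ is regular over $\tau^{-1}X_0$. By Lemma 2.2 it has no pole over the boundary, so it is regular everywhere. The form $\varepsilon$ is regular on $X$.

Write $\omega^{(1)},\omega^{(2)},\omega^{(3)}$ for the conjugates of $\omega$. They are distinct by Lemma 5.2 with $\mathfrak p=0$, so none is defined over $\mathbb C(X)$. For $r\ge3$ we obtain a generically regular $\mathrm{GL}_r$ spectral datum on $X$:
$$s_r=\{\omega^{(1)},\omega^{(2)},\omega^{(3)},\varepsilon,2\varepsilon,\dots,(r-3)\varepsilon\}.$$

### 5.3. The datum is not realized

Suppose that $\sum\theta_i\,dx_i$ realizes $s_r$ over $R$, where the $\theta_i\in M_r(R)$ commute. Put $K=\operatorname{Frac}R$. The joint eigenvalues of the $\theta_i$ over $\overline K$ are then the coefficient vectors of the forms in $s_r$.

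The characteristic polynomial of $\theta_0$ factors in $R[t]$ as $g_1g_2$, where $g_1$ is the characteristic polynomial of $\omega_0$. Since $\omega_0$ lies in the maximal ideal of $\widehat A$,
$$g_1\equiv t^3,\qquad g_2\equiv\prod_{j=1}^{r-3}(t-j)\pmod{\mathfrak m}.$$
So $g_1$ and $g_2$ are comaximal. Hence $N=\ker g_1(\theta_0)$ is a free direct summand of $R^r$ of rank three, stable under all the $\theta_i$.

On $N\otimes\overline K$ the joint eigenvalues are the three distinct conjugates of $(\omega_0,\omega_1,\omega_2)$. The $\theta_i|_N$ are therefore simultaneously diagonalizable over $\overline K$, and they satisfy every polynomial relation over $R$ that the $\omega_i$ satisfy. Thus $N$ is an $A''$-module.

By Lemma 5.2, $\widehat A$ acts on $N\otimes K$ and preserves $N_{\mathfrak p}$ for every prime $\mathfrak p$ of height one. It therefore preserves $N=\bigcap_{\mathfrak p}N_{\mathfrak p}$. This contradicts Theorem 4.1.

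Finally, let $\mathfrak g=\mathfrak{sl}_r\oplus\mathfrak g'$. Take the spectral datum whose first component is the traceless part of $s_r$ and whose second component is $\xi\otimes\varepsilon$, where $\xi$ is a regular element of the Cartan subalgebra of $\mathfrak g'$. It is generically regular. Every $G$-bundle over $R$ is trivial. If this datum were realized over $R$, then projecting to $\mathfrak{sl}_r$ and adding the scalar form $\frac1r\operatorname{tr}s_r$ would realize $s_r$. This proves Theorem B. ∎

## 6. Proof of Theorem C(b)

We construct a spectral datum on a surface such that any realization would produce the cocharacters in the following lemma.

### 6.1. A lemma on root data

**Lemma 6.1.** *Suppose that for each positive root $\beta$ there is $\mu_\beta\in\Lambda^\vee$ such that $\langle\beta,\mu_\beta\rangle$ is odd and $\langle\gamma,\mu_\beta\rangle=0$ for every root $\gamma$ orthogonal to $\beta$. Then $G$ is admissible.*

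*Proof.* Suppose that some simple factor is not of type A, and let $\beta$ be its highest root. The extended Dynkin diagram shows that exactly one simple root $\alpha$ is not orthogonal to $\beta$. As $\beta$ is long, dominant and different from $\alpha$, we have $\langle\alpha,\beta^\vee\rangle=1$. Since $\langle\beta,\beta^\vee\rangle=2$, the coefficient of $\alpha$ in $\beta$ is $2$. So $\langle\beta,\mu_\beta\rangle=2\langle\alpha,\mu_\beta\rangle$ is even, a contradiction.

Thus all simple factors are of type A. Suppose that $|\pi_0Z(G)|$ is even. Then there is $\chi\in\Lambda\setminus\mathbb Z\Phi$ with $2\chi\in\mathbb Z\Phi$. In some factor $\mathfrak{sl}_r$, the component of $\chi$ is a weight of order two modulo the root lattice. It therefore has the form $\sum c_ie_i$ with $\sum c_i=0$ and all $c_i\in\frac12+\mathbb Z$.

Take $\beta=e_1-e_2$ in this factor, and put $\mu=\mu_\beta$. Then $\mu$ annihilates the roots of all other factors and the roots $e_i-e_j$ with $i,j\ge3$. If $r=2$, then $\langle\chi,\mu\rangle=c_1\langle\beta,\mu\rangle\notin\mathbb Z$. If $r\ge3$, put $a=\langle e_1-e_3,\mu\rangle$ and $b=\langle e_2-e_3,\mu\rangle$. These are integers with $a-b$ odd, so $\langle\chi,\mu\rangle=ac_1+bc_2\notin\mathbb Z$. Both conclusions contradict $\chi\in\Lambda$. ∎

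### 6.2. Divisor classes attached to a Higgs bundle

The next lemma is a version of the twisted equivariance in [DG].

**Lemma 6.2.** *Let $\pi:Y\to X$ be a finite Galois cover with group $W$, with $Y$ normal and $X$ smooth. Let $\lambda\in H^0(Y,\mathfrak t\otimes\pi^*\Omega_X)$ satisfy $\lambda(wy)=w\lambda(y)$. Assume that for each root $\alpha$ the section $\alpha(\lambda)$ is nonzero, and that the divisorial part of its zero scheme is a reduced divisor $D_\alpha$ fixed pointwise by $s_\alpha$.*

*If the spectral datum defined by $\lambda$ is realized, then there is a homomorphism $\mathcal L:\Lambda\to\operatorname{Cl}Y$ such that, for all simple roots $\alpha$ and all $\chi\in\Lambda$,*
$$s_\alpha^*\mathcal L(\chi)=\mathcal L(s_\alpha\chi)-\langle\chi,\alpha^\vee\rangle D_\alpha.\tag{6.1}$$

*Proof.* Let $(P,\theta)$ be a realization, and let $y$ be a point at which no $\alpha(\lambda)$ vanishes. Then $\theta_{\pi(y)}$ is conjugate to $\lambda(y)$. Indeed, $\theta(v)$ is regular semisimple for a general tangent vector $v$, so by commutativity all the $\theta(v)$ can be conjugated into $\mathfrak t$ simultaneously. Each $v$ then satisfies $\theta(v)=w\lambda(y)(v)$ for some $w$. One $w$ works for all $v$, because a vector space is not a finite union of proper subspaces.

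For a Borel subalgebra $\mathfrak b'$, identify $\mathfrak b'/[\mathfrak b',\mathfrak b']$ with $\mathfrak t$ by conjugating $\mathfrak b'$ to $\mathfrak b$. The Borel subalgebras containing all components of $\lambda(y)$ are the $w\mathfrak b$, and the image of $\lambda(y)$ under the identification for $w\mathfrak b$ is $w^{-1}\lambda(y)$. So there is a unique Borel subalgebra $\sigma(y)$ of $(\operatorname{ad}P)_{\pi(y)}$ that contains $\theta$ and in which $\theta$ has image $\lambda(y)$. Moreover $\sigma(y)$ and $\sigma(s_\alpha y)$ are in relative position $s_\alpha$.

This defines a rational section $\sigma$ of the flag bundle of $\pi^*P$. After removing a $W$-stable closed subset of codimension at least two, we may assume that $Y$ is smooth and $\sigma$ is regular. Let $P_B$ be the corresponding $B$-bundle, and put $\mathcal L(\chi)=P_B\times^B\mathbb C_\chi$.

Fix a simple root $\alpha$, with minimal parabolic $P_\alpha\supset B$. Then $\sigma'=\sigma\circ s_\alpha$ is a section of the $\mathbb P^1$-bundle $P_B\times^B(P_\alpha/B)$. Let $D'$ be the Cartier divisor on which $\sigma'=\sigma$. We claim that $D'=D_\alpha$.

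Since $s_\alpha$ fixes the reduced divisor $D_\alpha$ pointwise, $D'\ge D_\alpha$. For the converse, choose an $\mathfrak{sl}_2$-triple $(e_\alpha,\alpha^\vee,f_\alpha)$ and trivialize $P_B$ near a point of $D'$. Then $\sigma'=\exp(cf_\alpha)B$, where $c$ is a local equation of $D'$. Modulo the nilradical of $\mathfrak p_\alpha$, write $\theta=\lambda+b\,e_\alpha$, with $b$ a regular section of $\pi^*\Omega_X$. The $\mathfrak t$-component of $\operatorname{Ad}(\exp(-cf_\alpha))\theta$ is $\lambda+cb\,\alpha^\vee$. By the definition of $\sigma'$, it equals $s_\alpha\lambda=\lambda-\alpha(\lambda)\alpha^\vee$. So $\alpha(\lambda)=-cb$, which gives $D'\le D_\alpha$.

Now let $\chi$ be dominant, and put $k=\langle\chi,\alpha^\vee\rangle$. Let $V$ be the irreducible representation of the Levi quotient of $P_\alpha$ with highest weight $\chi$. It has a $B$-stable line of weight $\chi$ and a $B$-quotient of weight $s_\alpha\chi$. Using $\sigma'$ for the first and $\sigma$ for the second, we obtain maps
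$$s_\alpha^*\mathcal L(\chi)\to P_B\times^BV\to\mathcal L(s_\alpha\chi).$$
The composite is invertible off $D'$. In the trivialization above it is a nonzero constant times $c^k$. This proves (6.1) for dominant $\chi$, and dominant characters generate $\Lambda$. ∎

### 6.3. Two lemmas on hyperplane sections

**Lemma 6.3.** *Let $M$ be smooth of dimension at least two, let $g:M\to\mathbb P^N$ be unramified, and let $\nu$ be a 1-form on $M$ with finitely many zeros. For a general hyperplane $H$, the pullback of $\nu$ to $g^{-1}H$ has finitely many zeros.*

*Proof.* A general $g^{-1}H$ is smooth and avoids the zeros of $\nu$. If the pullback vanishes at $y$, then $H$ passes through $g(y)$ and contains the directions $dg(\ker\nu_y)$. These are $\dim M$ independent conditions on $H$. So the set of such pairs $(y,H)$ has dimension at most $N$. ∎

The next lemma is a Noether–Lefschetz theorem for an incomplete linear system. We include the infinitesimal proof, which follows the method of [CGGH].

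**Lemma 6.4.** *Let $q:Y\to Z$ be a finite surjective morphism of projective varieties, with $Y$ smooth of dimension at least three. Let $\mathcal O_Z(1)$ be ample, and let $m\gg0$. The preimage $S$ of a very general member of $|\mathcal O_Z(m)|$ is smooth and connected, and $\operatorname{Pic}Y\to\operatorname{Pic}S$ is an isomorphism.*

*Proof.* By the theorems of Bertini and Lefschetz, only surjectivity for $\dim Y=3$ needs proof. In that case $H^1(Y,\mathbb Z)\cong H^1(S,\mathbb Z)$, and $H^2(Y,\mathbb Z)\to H^2(S,\mathbb Z)$ is injective with torsion-free cokernel. So it suffices to show that every divisor class $\gamma\in H^1(S,\Omega_S)$ comes from $H^1(Y,\Omega_Y)$.

Put $L=q^*\mathcal O_Z(m)$ and $V=H^0(Z,\mathcal O_Z(m))$. For $m\gg0$ we have $H^2(\Omega_Y\otimes L^{-1})=0$ and $H^1(K_Y\otimes L)=0$. Also
$$V\otimes H^0(K_Y\otimes L)\to H^0(K_Y\otimes L^2)$$
is surjective, by Serre's theorems applied to the coherent sheaf $q_*K_Y$ on $Z$. By adjunction, $V\otimes H^0(K_S)\to H^0(K_S\otimes L)$ is surjective.

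Let $\partial:H^1(\Omega_S)\to H^2(S,L^{-1})$ be the connecting map of the conormal sequence. Since $S$ is very general, $\gamma$ remains of type $(1,1)$ as $S$ moves in the system. By Griffiths' formula, the derivative of its $(0,2)$-part in the direction $v\in V$ is $\pm v\cdot\partial\gamma\in H^2(\mathcal O_S)$. So all these products vanish.

By Serre duality, $\partial\gamma$ is a functional on $H^0(K_S\otimes L)$ that kills $V\cdot H^0(K_S)$. Hence $\partial\gamma=0$, and $\gamma$ comes from $H^1(\Omega_Y|_S)$. Since $H^2(\Omega_Y\otimes L^{-1})=0$, it comes from $H^1(\Omega_Y)$. ∎

### 6.4. The construction

Assume that $G$ is not admissible. In particular $\Phi\neq\emptyset$.

**Step 1: a blown-up abelian variety.** Let $J$ be an abelian surface with a nonzero holomorphic 1-form $\varepsilon$. The group $W$ acts on the abelian variety $\mathcal J=J\otimes_{\mathbb Z}\mathbb Z\Phi^\vee$. Tensoring $\varepsilon$ with the inclusion $\mathbb Z\Phi^\vee\subset\mathfrak t$ gives a translation-invariant $\mathfrak t$-valued 1-form $\lambda$ on $\mathcal J$ with $w^*\lambda=w\lambda$.

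For a root $\beta$, let $F_\beta=F_{-\beta}$ be the identity component of the fixed locus of $s_\beta$. It has codimension two and tangent space $T_0J\otimes\ker\beta$. The only elements of $W$ that fix it pointwise are $1$ and $s_\beta$.

Remove from $\mathcal J$ the fixed loci of all nontrivial elements that are not reflections. Remove also the non-identity components of the fixed loci of the reflections. In the remaining open set $\mathcal J^\circ$, the subvarieties $F_\beta^\circ=F_\beta\cap\mathcal J^\circ$, for $\beta>0$, are nonempty, connected and pairwise disjoint. Points of $F^\circ_\beta$ have stabilizer $\{1,s_\beta\}$, and all other points have trivial stabilizer.

Let $Y^\circ$ be the blow-up of $\mathcal J^\circ$ along the $F_\beta^\circ$, with exceptional divisors $D_\beta=D_{-\beta}$. The reflection $s_\beta$ acts as $-1$ on the normal bundle of $F_\beta$, so it fixes $D_\beta$ pointwise. By equivariant resolution, $Y^\circ$ is open in a smooth projective $W$-variety $Y$ that maps to $\mathcal J$. We pull $\lambda$ back to $Y$.

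Let $\ell_\beta\cong\mathbb P^1$ be a fibre of $D_\beta\to F_\beta^\circ$. The degree of a line bundle of $Y^\circ$ on $\ell_\beta$ does not depend on the chosen fibre, and $w\ell_\beta$ is a fibre of $D_{w\beta}$. For positive roots $\alpha$ and $\beta$,
$$D_\alpha\cdot\ell_\beta=-\delta_{\alpha\beta}.\tag{6.2}$$

The forms $\alpha(\lambda)$ have three properties.

- They vanish nowhere on $Y^\circ\setminus\bigcup D_\beta$.
- If $\alpha\ne\pm\beta$, the pullback of $\alpha(\lambda)$ to $D_\beta$ vanishes nowhere, because $\alpha$ is nonzero on $\ker\beta$.
- Near a general point of $D_\beta$ we have $\beta(\lambda)=dz$, where $z$ is a local equation of $D_\beta$ with $s_\beta^*z=-z$. Here $z$ is the pullback of a local linear function on $\mathcal J$ that vanishes on $F_\beta$.

**Step 2: cutting down to a surface.** Apply Lemma 6.4 to $Y\to Y/W$, and repeat until the dimension is two. This gives a smooth projective $W$-stable surface $S\subset Y$. (If $\dim Y=2$, take $S=Y$.) Put
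$$S^\circ=S\cap Y^\circ,\qquad C_\beta=S\cap D_\beta,\qquad S^{\rm fr}=S^\circ\setminus\bigcup C_\beta.$$
For very general choices the following hold.

(i) Restriction is a $W$-equivariant isomorphism $\operatorname{Pic}Y^\circ\to\operatorname{Pic}S^\circ$.

(ii) The surface $S$ meets $D_\beta$ transversally, and $C_\beta\ne\emptyset$. Near a general point of each component of $C_\beta$, we have $\beta(\lambda)=dz$, where $z$ is a local equation of $C_\beta$ with $s_\beta^*z=-z$.

(iii) Each $\alpha(\lambda)$ has finitely many zeros on $S^{\rm fr}$. For $\alpha\ne\pm\beta$, its pullback to $C_\beta$ has finitely many zeros.

For (i), Bertini's theorem shows that at each cut the prime divisors in the complement of $Y^\circ$ restrict to prime divisors. The components of higher codimension keep their codimension. So the isomorphism of Lemma 6.4 identifies the subgroups generated by boundary divisors, and hence the quotients by them.

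Statement (ii) also follows from Bertini's theorem. For (iii), apply Lemma 6.3 at each cut to the free locus and to each $D_\beta$. Their maps to the quotient by $W$ are unramified.

**Step 3: a cover of odd degree.** The surface $U=S^\circ/W$ is smooth, and $S^\circ\to U$ has a smooth branch curve. Choose a smooth projective compactification $X_1$ of $U$ in which the boundary and the closure of the branch curve form a simple normal crossing divisor.

Apply Lemma 2.1, with index $3$ on the components of the branch curve and the odd index $|W|+1$ on the boundary components. We obtain an abelian cover $\tau:X\to X_1$ of odd degree. By (iii) and Lemma 6.3, we may assume that no $\alpha(\lambda)$ pulls back to zero on a curve of $S^{\rm fr}$ lying over an auxiliary divisor $H_{ji}$.

The group $W$ is generated by involutions, so it has no nontrivial quotient of odd order. Hence $\mathbb C(S)$ and $\mathbb C(X)$ are linearly disjoint over $\mathbb C(X_1)$. Let $\pi:\widetilde S\to X$ be the normalization in their compositum. It is Galois with group $W$. Let $\widetilde S^\circ$ be the part lying over $U$. It has a finite $W$-equivariant map $\rho:\widetilde S^\circ\to S^\circ$ of degree $\deg\tau$.

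Regard $\lambda$ as a rational section $\widetilde\lambda$ of $\mathfrak t\otimes\pi^*\Omega_X$. It is regular over $S^{\rm fr}$, where $\pi$ is étale. By Lemma 2.2 it is regular along all remaining divisors. It therefore defines a generically regular spectral datum $s$ on the smooth projective surface $X$.

Put $\widetilde C_\alpha=\rho^{-1}(C_\alpha)_{\rm red}$. We claim that on $\widetilde S^\circ$ the divisorial zero scheme of $\alpha(\widetilde\lambda)$ is exactly $\widetilde C_\alpha$. Let $\Gamma\subset\widetilde S^\circ$ be a prime divisor. There are three cases.

- Suppose that $\Gamma$ lies over $C_\beta$ with $\beta\ne\pm\alpha$, or over an auxiliary divisor. Then the pullback of $\alpha(\lambda)$ to $\Gamma$ is nonzero, so $\alpha(\widetilde\lambda)$ does not vanish along $\Gamma$.
- Suppose that $\Gamma$ lies over no $C_\beta$ and over no auxiliary divisor. Then $\rho$ and $\pi$ are étale at its generic point, and (iii) gives the same conclusion.
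- Suppose that $\Gamma$ lies over $C_\alpha$. At a general point, (ii) gives transverse coordinates $z$ on $S$, $t=z^2$ on $U$, $u$ on $X$ with $t=u^3$, and $\zeta$ on $\widetilde S$ with $z=\zeta^3$ and $u=\zeta^2$. Then
$$\alpha(\widetilde\lambda)=dz=\tfrac32\,\zeta\,du$$
vanishes to order exactly one as a section of $\pi^*\Omega_X$.

This proves the claim.

The last computation also shows that $\pi$ has ramification index two along $\widetilde C_\alpha$. Its inertia group there is contained in $\{1,s_\alpha\}$, so $s_\alpha$ fixes $\widetilde C_\alpha$ pointwise. Moreover $\rho^*C_\alpha=3\widetilde C_\alpha$, and therefore
$$\rho_*\widetilde C_\alpha=d\,C_\alpha,\qquad\text{where } d=\tfrac13\deg\tau\text{ is odd}.\tag{6.3}$$

**Step 4: the contradiction.** Suppose that $s$ is realized outside a finite subset of $X$. Removing finitely many points does not change class groups, so Lemma 6.2 gives a solution of (6.1) in $\operatorname{Cl}\widetilde S^\circ$ for the divisors $\widetilde C_\alpha$. Push it forward by $\rho$, and use (i) and (6.3). We obtain a homomorphism $\mathcal M:\Lambda\to\operatorname{Pic}Y^\circ$ such that, for all simple $\alpha$,
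$$s_\alpha^*\mathcal M(\chi)=\mathcal M(s_\alpha\chi)-d\,\langle\chi,\alpha^\vee\rangle D_\alpha .\tag{6.4}$$

For $\beta>0$, define $\mu_\beta\in\Lambda^\vee$ by $\langle\chi,\mu_\beta\rangle=\mathcal M(\chi)\cdot\ell_\beta$. Intersect (6.4) with $\ell_\beta$ and use (6.2). For simple $\alpha$ this gives
$$\mu_{s_\alpha\beta}=s_\alpha\mu_\beta\quad(\beta>0,\ \beta\ne\alpha),\qquad\mu_\alpha=s_\alpha\mu_\alpha+d\,\alpha^\vee .$$

For $\beta>0$, put $\nu_\beta=\nu_{-\beta}=2\mu_\beta-d\,\beta^\vee$. The two identities say that $\nu_{s_\alpha\beta}=s_\alpha\nu_\beta$ for every root $\beta$ and every simple $\alpha$. Hence $\nu_{w\beta}=w\nu_\beta$ for all $w\in W$.

In particular $\nu_\beta$ is fixed by $s_\beta$, and by $s_\gamma$ for every root $\gamma$ orthogonal to $\beta$. For $\beta>0$ this means
$$\langle\beta,\mu_\beta\rangle=d,\qquad\langle\gamma,\mu_\beta\rangle=0\quad(\gamma\perp\beta).$$
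Since $d$ is odd, Lemma 6.1 shows that $G$ is admissible. This contradiction proves Theorem C(b) for $n=2$.

For $n>2$, pull $s$ back to $X\times\mathbb P^{n-2}$. A closed subset of codimension at least two meets a general slice $X\times\{p\}$ in a finite set. A realization on its complement would restrict to a realization of $s$ outside a finite set. ∎

## 7. Proof of Theorem A

Case (1) is the Hitchin–Kostant section, and case (2) is Theorem C(a). In case (3), apply Lemma 3.1 with $m=1$. The rank two data $s_i$ are realized by the theorem of He and Liu that CN$(\mathrm{GL}_2,n)$ holds for all $n$ [HL].

Conversely, suppose that none of (1)–(3) holds. Then $n\ge2$. If $G$ is not admissible, Theorem C(b) applies.

If $G$ is admissible, then $n\ge3$. Suppose that all simple factors are $\mathfrak{sl}_2$. The group $\pi_0Z(G)$ is a quotient of the centre of the simply connected cover of the derived group, so it is a 2-group. Having odd order, it is trivial, and we are in case (3), which was excluded.

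So some simple factor is $\mathfrak{sl}_r$ with $r\ge3$. Pull the datum of Theorem B back to $X\times\mathbb P^{n-3}$. It remains generically regular, and any realization would restrict to a realization on $X$. ∎
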